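\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ML}{Martin-L\"of}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cs}{2^\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\Cyl}[1]{[\![{#1}]\!]}
\newcommand{\cell}[1]{\begin{tabular}{@{}c@{}}#1\end{tabular}}

\begin{document}

\title{Density, Degrees, and Dubins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real $z$ is a density-one point if every effectively closed class containing $z$ has Lebesgue density $1$ at $z$. For \ML\ random reals, Bienvenu, H\"olzl, Miller and Nies proved that the weaker property of positive density is equivalent to Turing incompleteness. No corresponding description of density one has been available. We show that density one is also a property of the Turing degree: of two Turing equivalent \ML\ random reals, either both are density-one points or neither is. The reductions may be undefined almost everywhere, and the two reals may be random for different computable measures. Consequently, at random points, the convergence of left-c.e.\ martingales, the differentiability of interval-c.e.\ functions, and the Lebesgue differentiation theorem for lower semicomputable functions all depend only on the Turing degree.

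We then determine the computational content of a failure of density one. Suppose that an effectively closed class containing a random real $z$ has lower dyadic density below $r<1$ at $z$. Then any bound on the gaps between the scales at which the density is at least $r$ computes the halting problem together with $z$. This gives a characterization of the random density-one points parallel to the one for positive density, and a new characterization of difference randomness.
\end{abstract}

\maketitle

\section{Introduction}

An ``almost everywhere'' theorem defines a randomness notion as soon as its hypotheses are made effective. For computable objects the notion tends to be a familiar one. The differentiability of nondecreasing functions gives computable randomness \cite{BMN}, and the Lebesgue differentiation theorem gives Schnorr randomness \cite{PRS}. For objects that are only computably enumerable, \ML\ randomness is often insufficient. Here a second pattern has emerged: among the \ML\ random reals, additional randomness amounts to computational weakness. The following hold for every \ML\ random real $z$.

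\begin{enumerate}
\item[(a)] $z$ is weakly $2$-random iff it computes no noncomputable c.e.\ set (Hirschfeldt and Miller; see \cite[Section 5.3]{Nies}).
\item[(b)] $z$ is Oberwolfach random iff there is a $K$-trivial set that it does not compute \cite{BGKNT}.
\item[(c)] Every effectively closed class containing $z$ has positive lower density at $z$ iff $z$ does not compute $\Halt$ \cite[Theorem 3.2]{BHMN}.
\end{enumerate}

In each case the first condition concerns the position of $z$ on the line, while the second concerns only its Turing degree. The Lebesgue density theorem itself is missing from this list. Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} gave one sufficient and one necessary condition for it to hold at $z$, and left the exact condition open; see also \cite{BDGKMNT}. Miyabe, Nies and Zhang \cite[Section 2.1]{MNZ} point out that no characterization in terms of computational complexity is known. To our knowledge, it was not even known whether the Turing degree of $z$ determines the answer.

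We prove that it does (Sections~\ref{ss:intro-degree} and~\ref{sec:degree}). We also show that a failure of the density theorem at a random point always encodes the halting problem, in the scales at which the density recovers (Sections~\ref{ss:intro-scales} and~\ref{sec:scales}).

\subsection{Density and Turing degree}\label{ss:intro-degree}

Let $\lambda$ be Lebesgue measure. The \emph{lower density} of a measurable set $\C$ of reals at $z$ is
\[
\varrho(\C|z)=\liminf_{|J|\to 0}\frac{\lambda(\C\cap J)}{|J|},
\]
where $J$ ranges over the intervals with $z$ in their interior.

\begin{definition}[\cite{BHMN}]
A real $z\in[0,1]$ is a \emph{density-one point} if $\varrho(\C|z)=1$ whenever $\C$ is an effectively closed class containing $z$. It is a \emph{positive density point} if $\varrho(\C|z)>0$ for all such $\C$. Following \cite{MNZ}, a \ML\ random density-one point is called \emph{density random}.
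\end{definition}

A \ML\ random real that is not density random is LR-hard \cite[Section 3.2]{BHMN}, which means that every real random relative to it is random relative to $\Halt$. Day and Miller \cite{DM} showed that such a real can be Turing incomplete. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $y$ and $z$ be \ML\ random reals with $y\equiv_T z$. Then $y$ is a density-one point if and only if $z$ is.
\end{theorem}

We prove more in Theorem~\ref{thm:measures}: the two points may be random for different computable measures, with density taken in the respective measure. Thus one class of Turing degrees decides where the effective density theorem holds, for all computable measures on Cantor space at once.

Density randomness is equivalent to each of the three conditions in the next statement \cite{MNZ}. The equivalence with (1) is due to Andrews, Cai, Diamondstone, Lempp and Miller.

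\begin{corollary}\label{cor:ae}
For a \ML\ random real $z$, each of the following depends only on the Turing degree of $z$.
\begin{enumerate}
\item Every left-c.e.\ martingale converges along the binary expansion of $z$.
\item Every nondecreasing function with uniformly left-c.e.\ increments \textup{(}that is, every interval-c.e.\ function\textup{)} is differentiable at $z$.
\item $z$ is a Lebesgue point of every integrable lower semicomputable function.
\end{enumerate}
\end{corollary}

For a \ML\ random real $z$, the situation is now as follows. The outer horizontal implications and the right-hand equivalence are from \cite{BHMN}.

\begin{center}
\medskip
\begin{tabular}{ccccc}
\cell{$z$ is not\\LR-hard} & $\longrightarrow$ & \cell{$z$ is a density-\\one point} & $\longrightarrow$ & \cell{$z$ is a positive\\density point}\\[3mm]
 & & $\Big\updownarrow$\rlap{\scriptsize\ Thm.~\ref{thm:main}} & & $\Big\updownarrow$\\[2mm]
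 & & \cell{some random $y\equiv_T z$ is\\a density-one point} & & $z\ngeq_T\Halt$
\end{tabular}
\medskip
\end{center}

\subsection{Discussion}\label{ss:discussion}

We explain the difficulty in Theorem~\ref{thm:main}, its relation to earlier work, and its limits.

\medskip\noindent
(1) Randomness notions defined by tests usually pass from $y$ to every \ML\ random $z\le_T y$, by an argument of Miller and Yu \cite{MY}. One pulls a test for $z$ back along the reduction, and its measure grows by at most a constant factor. A witness against density one is of the opposite kind. It is an open set that is \emph{large} near $z$, and pulling it back gives no lower bound, since the range of the reduction may miss it entirely.

Nor can one restrict attention to well-behaved reductions. A random real that is not a density-one point computes a function dominating all computable functions \cite[Lemma 3.5]{BHMN}. So the reductions in Theorem~\ref{thm:main} can wait for longer than any computable bound, and they may be total only on a null set.

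\medskip\noindent
(2) The closest earlier result is the theorem of Khan and Miller \cite[Theorem 3.12]{Khan} that dyadic intervals and arbitrary intervals define the same density-one points among the random reals. It compares two geometrically related families of neighborhoods of one point. A Turing equivalence provides no such geometry. We recover their theorem in Corollary~\ref{cor:KM}.

Two of our tools have precedents. Lemma~\ref{lem:local} isolates a nested covering argument of the kind used in \cite[Lemma 3.3]{BHMN} and \cite{Khan}. The disjoint sets in Lemma~\ref{lem:select} are in the spirit of the ``hungry sets'' of \cite{HNS}. The new step is to transport the open set only at places where the range of the reduction is thick, and to use the inverse reduction to show that the remaining places are negligible.

\medskip\noindent
(3) We do not obtain a description as simple as those in (a)--(c). The characterization in Theorem~\ref{thm:char} below is in terms of computing $\Halt$, but the oracles in it are defined from densities. Also, the proof of Theorem~\ref{thm:main} uses both reductions. When only $z\le_T y$ is given, we transfer density randomness from $y$ to $z$ under an additional hypothesis (Corollary~\ref{cor:onesided}), and we make no claim without one.

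\subsection{Good scales}\label{ss:intro-scales}

For irrational $z\in[0,1]$, let $I_n(z)$ be the dyadic interval of length $2^{-n}$ that contains $z$. Put
\[
d_n(\C,z)=2^n\lambda(\C\cap I_n(z)),\qquad \varrho_2(\C|z)=\liminf_n d_n(\C,z).
\]
For a rational $r\in(0,1)$, the set of \emph{good scales} is
\[
G_r(\C,z)=\{n\mid d_n(\C,z)\ge r\}.
\]
If $z$ is \ML\ random and belongs to the effectively closed class $\C$, then this set is infinite \cite{BGKNT}. We say that a function $g\colon\N\to\N$ \emph{bounds the gaps} of $G\subseteq\N$ if $G$ meets $[n,g(n)]$ for every $n$.

When $r<\varrho_2(\C|z)$, almost all scales are good. The next theorem describes what happens on the other side of this threshold.

\begin{theorem}\label{thm:gap}
Let $z$ be \ML\ random, let $\C$ be an effectively closed class containing $z$, and let $r$ be a rational with $\varrho_2(\C|z)<r<1$. If $g$ bounds the gaps of $G_r(\C,z)$, then $z\oplus g\ge_T\Halt$. In particular,
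\[
z\oplus G_r(\C,z)\equiv_T z\oplus\Halt.
\]
\end{theorem}

This complements \cite[Lemma 3.5]{BHMN}. There, waiting for the density to \emph{fall} produces a fast growing function computable from $z$. Here, knowing how long to wait for it to \emph{recover} produces the halting problem. We obtain a counterpart of (c) for density one.

\begin{theorem}\label{thm:char}
The following are equivalent for a \ML\ random real $z$. In \textup{(iii)} and \textup{(iv)}, $\C$ ranges over the effectively closed classes containing $z$, and $r$ over the rationals in $(0,1)$.
\begin{enumerate}
\item[(i)] $z$ is a density-one point.
\item[(ii)] Some \ML\ random $y\equiv_T z$ is a density-one point.
\item[(iii)] $z\oplus G_r(\C,z)\ngeq_T\Halt$ for all $\C$ and $r$.
\item[(iv)] $z\ngeq_T\Halt$, and for all $\C$ and $r$, some $z$-computable function bounds the gaps of $G_r(\C,z)$.
\end{enumerate}
\end{theorem}

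By (iv), a random positive density point can fail to be a density-one point in only one way: some class has good scales too sparse for the point to bound. Corollary~\ref{cor:persist} makes this precise. At an incomplete random real, the density stays close to its lower limit throughout extremely long ranges of scales, and this behavior characterizes incompleteness.

\section{Preliminaries: notation and randomness notions}

\subsection{Basic notation}

We write $\sigma\preceq\tau$ if the binary string $\sigma$ is a prefix of $\tau$, and $\sigma\prec X$ if it is a prefix of $X\in\cs$. The cylinder of sequences extending $\sigma$ is $\Cyl\sigma$. For a set $A$ of strings, $\Cyl A=\bigcup_{\sigma\in A}\Cyl\sigma$. An \emph{antichain} is a set of pairwise incomparable strings. The minimal members of any set $A$ of strings form an antichain, which also generates $\Cyl A$.

A class $K\subseteq\cs$ is \emph{effectively open} if $K=\Cyl A$ for some c.e.\ set $A$. One can uniformly take $A$ to be an antichain. We write $K=\bigcup_t K_t$ for a computable increasing sequence of clopen sets $K_t$. The complements of effectively open classes are \emph{effectively closed}.

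A \emph{computable measure} is a Borel probability measure $\mu$ on $\cs$ such that $\mu(\sigma):=\mu(\Cyl\sigma)$ is a computable real, uniformly in $\sigma$. If $\mu(\sigma)>0$, we put $\mu_\sigma(S)=\mu(S\cap\Cyl\sigma)/\mu(\sigma)$. The uniform measure on $\cs$ is also denoted by $\lambda$.

A \emph{semimeasure} is a function $\kappa$ from strings to $[0,1]$ with $\kappa(\sigma)\ge\kappa(\sigma0)+\kappa(\sigma1)$. Then $\sum_{\tau\in A}\kappa(\tau)\le\kappa(\sigma)$ for every antichain $A$ of extensions of $\sigma$. We call $\kappa$ \emph{left-c.e.}\ if $\kappa(\sigma)=\sup_t r_t(\sigma)$ for a computable family of nonnegative rationals that is nondecreasing in $t$. In that case $\kappa$ is the limit of a nondecreasing computable sequence of rational semimeasures $\kappa_t$. Indeed, let $\kappa_t(\sigma)=0$ for $|\sigma|>t$, and let $\kappa_t(\sigma)=\max\{r_t(\sigma),\kappa_t(\sigma0)+\kappa_t(\sigma1)\}$ otherwise.

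\subsection{Randomness notions}

General references are \cite{DH,Nies}. Let $\mu$ be a computable measure. A sequence $Z$ is \emph{$\mu$-random} if $Z\notin\bigcap_k U_k$ for all uniformly effectively open classes $U_k$ with $\mu(U_k)\le2^{-k}$. Equivalently, $Z$ passes every \emph{Solovay test}: if the classes $S_k$ are uniformly effectively open and $\sum_k\mu(S_k)<\infty$, then $Z\in S_k$ for only finitely many $k$. If $Z$ is $\mu$-random, then $\mu(\sigma)>0$ for all $\sigma\prec Z$.

A real is \emph{\ML\ random} if its binary expansion is $\lambda$-random. By a theorem of Franklin and Ng \cite{FN}, the \emph{difference random} reals are the \ML\ random reals that do not compute $\Halt$.

We use the following standard bound.

\begin{lemma}\label{lem:bound}
If $Z$ is $\mu$-random and $\kappa$ is a left-c.e.\ semimeasure, then there is a constant $c$ such that $\kappa(\sigma)\le c\,\mu(\sigma)$ for all $\sigma\prec Z$.
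\end{lemma}

\begin{proof}
The sets $A_k=\{\sigma\mid\kappa(\sigma)>2^k\mu(\sigma)\}$ are uniformly c.e. Summing over the minimal members of $A_k$ gives $\mu(\Cyl{A_k})\le2^{-k}$. Hence $Z\notin\Cyl{A_k}$ for some $k$.
\end{proof}

\begin{definition}
A $\mu$-random sequence $Z$ is a \emph{$\mu$-density-one point} if $\lim_n\mu_{Z\uh n}(P)=1$ for every effectively closed class $P\subseteq\cs$ containing $Z$.
\end{definition}

\section{Density and Turing equivalence}\label{sec:degree}

\subsection*{Covering a point at every scale}

A random point cannot lie in a small effectively open part of each of its own cylinders. It is important below that smallness is required only along the point.

\begin{lemma}\label{lem:local}
Let $\mu$ be a computable measure, let $0<q<1$, and let $V_\sigma\subseteq\Cyl\sigma$ be effectively open, uniformly in $\sigma$. Suppose that
\[
Y\in V_\sigma\quad\text{and}\quad\mu(V_\sigma)\le q\,\mu(\sigma)
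\]
for all sufficiently long $\sigma\prec Y$. Then $Y$ is not $\mu$-random.
\end{lemma}

\begin{proof}
We may assume that $\mu(\sigma)>0$ for all $\sigma\prec Y$. Fix a rational $p\in(q,1)$. Let $V'_\sigma$ be the union of those clopen approximations $V_{\sigma,t}$ that satisfy the c.e.\ condition $\mu(V_{\sigma,t})<p\,\mu(\sigma)$. The classes $V'_\sigma$ are uniformly effectively open. Since the approximations increase, $\mu(V'_\sigma)\le p\,\mu(\sigma)$ for \emph{every} $\sigma$. There is a $\sigma_0\prec Y$ such that $Y\in V_\sigma=V'_\sigma$ whenever $\sigma_0\preceq\sigma\prec Y$.

Write $V'_\sigma=\Cyl{A_\sigma}$, where the $A_\sigma$ are uniformly c.e.\ antichains of extensions of $\sigma$. Put
\[
B_0=\{\sigma_0\},\qquad B_{k+1}=\bigcup_{\sigma\in B_k}A_\sigma.
\]
By induction, $B_k$ is an antichain of extensions of $\sigma_0$, it contains a prefix of $Y$, and $\mu(\Cyl{B_k})\le p^k$. So the classes $\Cyl{B_k}$ form a Solovay test that $Y$ fails.
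\end{proof}

\subsection{The invariance theorem}

We now prove the general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:measures}
Let $\mu$ and $\nu$ be computable measures. Let $Y$ be $\mu$-random and $Z$ be $\nu$-random, with $Y\equiv_T Z$. Then $Y$ is a $\mu$-density-one point if and only if $Z$ is a $\nu$-density-one point.
\end{theorem}

Suppose that an effectively open class $K$ avoids $Z$ but fills a fixed proportion of infinitely many cylinders around $Z$. We want a class $L$ that does the same for $Y$. The obvious attempt is to put into $L$ the preimage of every cylinder in which $K$ is large. This fails because it captures $Y$: one piece of $K$ can make many nested cylinders look large, including those around $Z$. The next lemma selects cylinders so that each piece of $K$ is used only once.

\begin{lemma}\label{lem:select}
Let $\nu$ be a computable measure, $K$ an effectively open class, $R$ a c.e.\ set of strings, and $\delta>0$ a rational. One can effectively enumerate a finite or infinite list of pairs $(\rho_i,E_i)$ with the following properties.
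\begin{enumerate}
\item[(i)] The sets $E_i$ are clopen and pairwise disjoint. For each $i$ we have $\rho_i\in R$, $E_i\subseteq K\cap\Cyl{\rho_i}$, and $\nu(E_i)>\delta\,\nu(\rho_i)$.
\item[(ii)] For every $\rho\in R$,
\[
\nu\Big((K\cap\Cyl\rho)\smallsetminus\bigcup_iE_i\Big)\le\delta\,\nu(\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a computable sequence $(\eta_t)_{t\in\N}$ in which every string occurs infinitely often. At stage $t$, let $E$ be the clopen set obtained from $K_t\cap\Cyl{\eta_t}$ by removing all the sets $E_i$ listed so far. Compute a rational within $2^{-t}$ of $\nu(E)-\delta\,\nu(\eta_t)$. If this rational exceeds $2^{-t}$ and $\eta_t$ has entered $R$ by stage $t$, append $(\eta_t,E)$ to the list. This ensures (i).

For (ii), let $\rho\in R$ and $N=(K\cap\Cyl\rho)\smallsetminus\bigcup_iE_i$. Suppose that $\nu(N)>\delta\,\nu(\rho)$. At each stage $t$ with $\eta_t=\rho$, the set $E$ contains $N\cap K_t$. As $\nu(N\cap K_t)$ tends to $\nu(N)$, the pair $(\rho,E)$ is appended at every sufficiently large such stage. But $N$ is disjoint from all listed sets, so $N\cap K_t=\emptyset$ for infinitely many $t$. Hence $N=\emptyset$, a contradiction.
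\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
By symmetry, it suffices to assume that $Z$ is not a $\nu$-density-one point and show that $Y$ is not a $\mu$-density-one point. Fix an effectively open class $K$ with $Z\notin K$, and a rational $\delta\in(0,1/2)$, such that infinitely many $\rho\prec Z$ satisfy
\begin{equation}\label{eq:heavy}
\nu(K\cap\Cyl\rho)>2\delta\,\nu(\rho).
\end{equation}
Call any string $\rho$ that satisfies \eqref{eq:heavy} \emph{heavy}. The set of heavy strings is c.e.

\medskip
\emph{The two reductions.}
Since $Y\le_T Z$, there is a computable $\preceq$-monotone map $\varphi$ from strings to strings such that the strings $\varphi(Z\uh n)$ are prefixes of $Y$ of unbounded length. To obtain $\varphi(\rho)$, run the reduction for $|\rho|$ steps with oracle $\rho$. Let $\psi$ be a similar map that computes $Z$ from $Y$. Define uniformly effectively open classes
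\begin{align*}
W_\rho&=\{X\in\Cyl{\varphi(\rho)}\mid \rho\preceq\psi(X\uh n)\text{ for some }n\},\\
F_\sigma&=\bigcup\{\Cyl\rho\mid\sigma\preceq\varphi(\rho)\}.
\end{align*}
Thus $W_\rho$ is the preimage of $\Cyl\rho$ under $\psi$, restricted to the sequences that agree with what $\varphi$ computes from $\rho$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(W1)] If $\rho\preceq\rho'$, then $W_{\rho'}\subseteq W_\rho$. If $\rho$ and $\rho'$ are incomparable, then $W_\rho\cap W_{\rho'}=\emptyset$.
\item[(W2)] If $\sigma\preceq\varphi(\rho)$, then $W_\rho\subseteq\Cyl\sigma$.
\item[(W3)] $Y\in W_\rho$ if and only if $\rho\prec Z$.
\end{enumerate}
The classes $F_\sigma$ also satisfy (W1). Therefore $\rho\mapsto\mu(W_\rho)$ and $\sigma\mapsto\nu(F_\sigma)$ are left-c.e.\ semimeasures. By Lemma~\ref{lem:bound}, there is an integer $c\ge1$ such that
\begin{align}
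\mu(W_\rho)&\le c\,\nu(\rho)&&\text{for all }\rho\prec Z,\label{eq:cW}\\
\nu(F_\sigma)&\le c\,\mu(\sigma)&&\text{for all }\sigma\prec Y.\label{eq:cF}
\end{align}
Call a string $\rho$ \emph{thick} if
\[
\mu(W_\rho)>\frac{\nu(\rho)}{4c},
\]
and \emph{thin} otherwise. The set of thick strings is c.e.

\medskip
\emph{The class $L$.}
Apply Lemma~\ref{lem:select} to $\nu$, $K$, $\delta$, and the set $R$ of thick strings. Since the $E_i$ are disjoint,
\[
\sum_i\nu(\rho_i)\le\frac1\delta\sum_i\nu(E_i)\le\frac1\delta.
\]
So the cylinders $\Cyl{\rho_i}$ form a Solovay test for $\nu$, and only finitely many $i$ satisfy $\rho_i\prec Z$. Fix $i_0$ larger than all of them, and let $E^*=\bigcup_{i<i_0}E_i$. This is a clopen subset of $K$, so it does not contain $Z$. Define
\[
L=\bigcup_{i\ge i_0}W_{\rho_i}\ \cup\ \bigcup\{W_\rho\mid\mu(W_\rho)>c\,\nu(\rho)\}.
\]

\medskip
\noindent\emph{Claim $1$.} $L$ is effectively open and $Y\notin L$.

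\noindent\emph{Subproof.} Both unions range over c.e.\ sets of strings. None of these strings is a prefix of $Z$, by the choice of $i_0$ and by \eqref{eq:cW}. Now apply (W3).\hfill$\Diamond$

\medskip
The next claim says that the largeness of $K$ is transported to $L$ at every thick string away from $E^*$.

\medskip
\noindent\emph{Claim $2$.} If $\rho$ is heavy and thick, and $\Cyl\rho\cap E^*=\emptyset$, then
\[
\mu(W_\rho)\le\frac{4c^2}{\delta}\,\mu(L\cap W_\rho).
\]

\noindent\emph{Subproof.} This is clear if $W_\rho\subseteq L$, so assume otherwise. Then $\mu(W_\rho)\le c\,\nu(\rho)$. Moreover, by (W1), no $\rho_i$ with $i\ge i_0$ is a prefix of $\rho$.

Since $\rho$ is heavy and belongs to $R$, Lemma~\ref{lem:select}(ii) gives
\[
\nu\Big(\Cyl\rho\cap\bigcup_iE_i\Big)>\delta\,\nu(\rho).
\]
Suppose that $E_i$ meets $\Cyl\rho$. Then $i\ge i_0$, because $\Cyl\rho$ misses $E^*$. Also $\rho_i$ is comparable with $\rho$, because $E_i\subseteq\Cyl{\rho_i}$. Hence $\rho_i$ extends $\rho$. Let $A$ consist of the minimal strings among these $\rho_i$. Then $A$ is an antichain of thick extensions of $\rho$, and $\sum_{\tau\in A}\nu(\tau)>\delta\,\nu(\rho)$. The classes $W_\tau$ for $\tau\in A$ are pairwise disjoint subsets of $L\cap W_\rho$. Therefore
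\[
\mu(L\cap W_\rho)\ge\sum_{\tau\in A}\mu(W_\tau)\ge\frac1{4c}\sum_{\tau\in A}\nu(\tau)\ge\frac{\delta}{4c}\,\nu(\rho)\ge\frac{\delta}{4c^2}\,\mu(W_\rho),
\]
as claimed.\hfill$\Diamond$

\medskip
\emph{Covering $Y$.}
We have no control over whether the heavy prefixes of $Z$ are thick. We therefore cover $Y$ using all heavy strings, and estimate the thin ones through $\varphi$. For each string $\sigma$, let
\[
D_\sigma=\{\rho\mid\rho\text{ is heavy},\ \Cyl\rho\cap E^*=\emptyset,\ \sigma\preceq\varphi(\rho)\},
\qquad V_\sigma=\bigcup_{\rho\in D_\sigma}W_\rho.
\]
The classes $V_\sigma$ are uniformly effectively open, and $V_\sigma\subseteq\Cyl\sigma$ by (W2).

\medskip
\noindent\emph{Claim $3$.} If $\sigma\prec Y$, then $Y\in V_\sigma$ and
\[
\mu(V_\sigma)\le\frac14\,\mu(\sigma)+\frac{4c^2}{\delta}\,\mu(L\cap\Cyl\sigma).
\]

\noindent\emph{Subproof.} Every sufficiently long $\rho\prec Z$ satisfies $\Cyl\rho\cap E^*=\emptyset$ and $\sigma\preceq\varphi(\rho)$. Infinitely many of these strings are heavy, so $Y\in V_\sigma$ by (W3).

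Let $A$ be the antichain of minimal members of $D_\sigma$. It need not be c.e., as we use it only to estimate a measure. By (W1), $V_\sigma$ is the disjoint union of the classes $W_\rho$ with $\rho\in A$. The cylinders $\Cyl\rho$ with $\rho\in A$ are disjoint subsets of $F_\sigma$. So \eqref{eq:cF} gives
\[
\sum_{\substack{\rho\in A\\ \rho\text{ thin}}}\mu(W_\rho)\le\frac1{4c}\sum_{\rho\in A}\nu(\rho)\le\frac{\nu(F_\sigma)}{4c}\le\frac14\,\mu(\sigma).
\]
The classes $W_\rho$ with $\rho\in A$ are disjoint subsets of $\Cyl\sigma$. So Claim~2 gives
\[
\sum_{\substack{\rho\in A\\ \rho\text{ thick}}}\mu(W_\rho)\le\frac{4c^2}{\delta}\sum_{\rho\in A}\mu(L\cap W_\rho)\le\frac{4c^2}{\delta}\,\mu(L\cap\Cyl\sigma).
\]
Adding the two estimates proves the claim.\hfill$\Diamond$

\medskip
Suppose that $\mu_\sigma(L)\le\delta/(16c^2)$ for all sufficiently long $\sigma\prec Y$. By Claim~3, these strings satisfy $Y\in V_\sigma$ and $\mu(V_\sigma)\le\mu(\sigma)/2$. Since $Y$ is $\mu$-random, this contradicts Lemma~\ref{lem:local}. Hence $P=\cs\smallsetminus L$ is an effectively closed class containing $Y$ such that
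\[
\liminf_n\mu_{Y\uh n}(P)\le1-\frac{\delta}{16c^2}<1.\qedhere
\]
\end{proof}

\begin{remark}
The proof relativizes. If $Y$ and $Z$ are random relative to an oracle $A$ and $Y\oplus A\equiv_T Z\oplus A$, then $Y$ is a density-one point relative to $A$ iff $Z$ is. On the other hand, the theorem fails for arbitrary members of a degree. The sequence $Y\oplus\emptyset$ has the same degree as $Y$ and lies in an effectively closed class of uniform measure $0$.
\end{remark}

\subsection{Density-one points on the line}

To pass from Cantor space to the reals we need the theorem of Khan and Miller \cite{Khan}. It follows quickly from Theorem~\ref{thm:measures}.

\begin{corollary}[Khan and Miller]\label{cor:KM}
Let $z$ be a \ML\ random real with binary expansion $Z$. Then $z$ is a density-one point iff $Z$ is a $\lambda$-density-one point. Equivalently, $\varrho_2(\C|z)=1$ for every effectively closed class $\C$ containing $z$.
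\end{corollary}

\begin{proof}
The evaluation map $\cs\to[0,1]$ preserves measure and is injective off a countable set. Images and preimages of effectively closed classes under this map are effectively closed. This gives the equivalence of the last two conditions, and they clearly follow from the first.

Conversely, suppose that $Z$ is a $\lambda$-density-one point. The expansion of $z+1/3 \pmod 1$ is $\lambda$-random and Turing equivalent to $Z$. By Theorem~\ref{thm:measures}, it is a $\lambda$-density-one point too. Let $\C$ be an effectively closed class containing $z$. Apply these two facts to $\C$ and to its translate by $1/3$ modulo $1$. We find that the relative measure of the complement of $\C$ tends to $0$ along the intervals containing $z$ in each of the grids $2^{-n}\mathbb Z$ and $2^{-n}\mathbb Z-1/3$.

Points from different grids are at least $2^{-n}/3$ apart. So an interval $J\ni z$ with $2^{-n}/6\le|J|<2^{-n}/3$ contains no point of at least one of the grids. It therefore lies in a grid interval of length $2^{-n}\le6|J|$. Hence $\varrho(\C|z)=1$.
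\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:measures} with $\mu=\nu=\lambda$. Corollary~\ref{cor:ae} follows by the equivalences in \cite{MNZ}.

Theorem~\ref{thm:measures} also applies to a single reduction, provided that the information lost by the reduction is itself random. We use the Levin--Kautz theorem: a noncomputable sequence that is random for a computable measure is Turing equivalent to a $\lambda$-random sequence (see \cite[Section 6.12]{DH}).

\begin{corollary}\label{cor:onesided}
Let $Y$ and $Z$ be $\lambda$-random with $Z\le_T Y$. Suppose that, relative to $Z$, the sequence $Y$ is random for some $Z$-computable measure. If $Y$ is a $\lambda$-density-one point, then so is $Z$.
\end{corollary}

\begin{proof}
If $Y\le_T Z$, apply Theorem~\ref{thm:measures}. Otherwise, the Levin--Kautz theorem relative to $Z$ gives a sequence $X$ that is $\lambda$-random relative to $Z$ and satisfies $Z\oplus X\equiv_T Z\oplus Y\equiv_T Y$. By van Lambalgen's theorem, $Z\oplus X$ is $\lambda$-random. By Theorem~\ref{thm:measures}, it is a $\lambda$-density-one point. Given an effectively closed class $P\ni Z$, let $Q=\{X_0\oplus X_1\mid X_0\in P\}$. Then $\lambda_{Z\uh n}(P)=\lambda_{(Z\oplus X)\uh 2n}(Q)$, which tends to $1$.
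\end{proof}

\section{Good scales and the halting problem}\label{sec:scales}

\subsection*{Upper density and upcrossings}

We need two known facts. We include their proofs because we state them for arbitrary computable measures. For the uniform measure, the first is due to Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT}; see also \cite[Section 2.4]{MNZ}.

\begin{lemma}\label{lem:upper}
If $Z$ is $\mu$-random and belongs to the effectively closed class $P$, then $\limsup_n\mu_{Z\uh n}(P)=1$.
\end{lemma}

\begin{proof}
Otherwise there is a rational $q\in(0,1)$ such that $\mu_\sigma(P)<q$ for all sufficiently long $\sigma\prec Z$. Write $P$ as the intersection of a computable decreasing sequence of clopen sets $P_t$. Given $\sigma$, search for a $t$ with $\mu(P_t\cap\Cyl\sigma)<q\,\mu(\sigma)$. Let $V_\sigma=P_t\cap\Cyl\sigma$ for the first $t$ found, and let $V_\sigma$ be empty if there is none. By Lemma~\ref{lem:local}, $Z$ is not $\mu$-random.
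\end{proof}

The second fact is a form of the inequality of Dubins \cite{Dubins}, which was applied to density in \cite{BGKNT}. Fix a measure $\mu$, a semimeasure $\kappa$, and reals $0<a<b$. Call a string $\sigma$ \emph{low} if $\kappa(\sigma)<a\,\mu(\sigma)$, and \emph{high} if $\kappa(\sigma)>b\,\mu(\sigma)$. Let $U_k(\kappa;a,b)$ be the open class of sequences with prefixes
\[
\sigma_1\preceq\tau_1\preceq\sigma_2\preceq\dots\preceq\sigma_k\preceq\tau_k
\]
such that each $\sigma_j$ is low and each $\tau_j$ is high.

\begin{lemma}\label{lem:dubins}
$\mu(U_k(\kappa;a,b))\le(a/b)^k$.
\end{lemma}

\begin{proof}
Let $T_0$ consist of the empty string. Given $T_j$, let $S_{j+1}$ consist of the minimal low strings that extend a member of $T_j$. Let $T_{j+1}$ consist of the minimal high strings that extend a member of $S_{j+1}$. All these sets are antichains, so
\[
\mu(\Cyl{T_{j+1}})\le\frac1b\sum_{\tau\in T_{j+1}}\kappa(\tau)\le\frac1b\sum_{\sigma\in S_{j+1}}\kappa(\sigma)\le\frac ab\,\mu(\Cyl{S_{j+1}})\le\frac ab\,\mu(\Cyl{T_j}).
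\]
If $\sigma_1,\tau_1,\dots,\sigma_k,\tau_k$ are as above, then by induction $\tau_j$ has a prefix in $T_j$. Hence $U_k(\kappa;a,b)\subseteq\Cyl{T_k}$.
\end{proof}

\subsection{Bounding the gaps}

Theorem~\ref{thm:gap} is a special case of a statement about left-c.e.\ semimeasures, which also covers left-c.e.\ martingales.

\begin{theorem}\label{thm:semi}
Let $\mu$ be a computable measure, $Z$ a $\mu$-random sequence, and $\kappa$ a left-c.e.\ semimeasure. Suppose that
\[
0\le s<\limsup_n\frac{\kappa(Z\uh n)}{\mu(Z\uh n)}.
\]
If $g$ bounds the gaps of $\{n\mid\kappa(Z\uh n)\le s\,\mu(Z\uh n)\}$, then $Z\oplus g\ge_T\Halt$.
\end{theorem}

The upcrossings of $\kappa$ do not form an effective test, since a string that is low for the approximation $\kappa_t$ may later cease to be low. At each fixed stage, however, Lemma~\ref{lem:dubins} applies to $\kappa_t$. The oracle $g$ finds upcrossings that persist at all later stages, and this lets us use Ku\v{c}era's method \cite{Kucera} of computing a c.e.\ set from a random one.

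\begin{proof}
Choose rationals $a,b$ with $s<a<b<\limsup_n\kappa(Z\uh n)/\mu(Z\uh n)$. Fix a computable enumeration of $\Halt$. If $k$ enters $\Halt$ at stage $t$, let
\[
S_k=U_k(\kappa_t;a,b).
\]
If $k\notin\Halt$, let $S_k=\emptyset$. Being low and being high for $\kappa_t$ are c.e.\ conditions, so the classes $S_k$ are uniformly effectively open. By Lemma~\ref{lem:dubins}, they form a Solovay test. Thus $Z\notin S_k$ for almost all $k$.

Using $Z$ and $g$, we compute sequences $(n_j)$ and $(t_j)$. Let $n_0=t_0=0$. Given $n_j$ and $t_j$, search for $n_{j+1}>g(n_j)$ and $t_{j+1}\ge t_j$ such that
\[
\kappa_{t_{j+1}}(Z\uh n_{j+1})>b\,\mu(Z\uh n_{j+1}).
\]
The search ends by the choice of $b$.

For each $j$ there is an $m_j\in[n_j,g(n_j)]$ with $\kappa(Z\uh m_j)\le s\,\mu(Z\uh m_j)$. We do not need to compute $m_j$. Since $\kappa_t\le\kappa$ and $\mu(Z\uh m_j)>0$, the string $Z\uh m_j$ is low for every $\kappa_t$. The string $Z\uh n_{j+1}$ is high for every $\kappa_t$ with $t\ge t_{j+1}$. As
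\[
m_0<n_1\le m_1<n_2\le\dots\le m_{k-1}<n_k,
\]
we have $Z\in U_k(\kappa_t;a,b)$ for all $t\ge t_k$.

Consequently, if $k$ enters $\Halt$ after stage $t_k$, then $Z\in S_k$. So for almost all $k$, we have $k\in\Halt$ iff $k$ has been enumerated by stage $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $Z$ be the binary expansion of $z$, and let $P\subseteq\cs$ be the effectively closed class of expansions of members of $\C$. Then $\kappa(\sigma)=\lambda(\Cyl\sigma\smallsetminus P)$ is a left-c.e.\ semimeasure, and
\[
\frac{\kappa(Z\uh n)}{\lambda(Z\uh n)}=1-d_n(\C,z).
\]
Theorem~\ref{thm:semi} with $s=1-r$ gives the first assertion.

The set $G_r(\C,z)$ is infinite by Lemma~\ref{lem:upper}, so it computes a function that bounds its gaps. Hence $z\oplus G_r(\C,z)\ge_T\Halt$. Conversely, $\{\sigma\mid\lambda_\sigma(P)<r\}$ is c.e., so $G_r(\C,z)\le_T z\oplus\Halt$.
\end{proof}

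\begin{proof}[Proof of Theorem~\ref{thm:char}]
The equivalence of (i) and (ii) is Theorem~\ref{thm:main}.

If (i) holds, then every set $G_r(\C,z)$ is cofinite. Also $z$ is a positive density point, so $z\ngeq_T\Halt$ by \cite[Theorem 3.2]{BHMN}. This gives (iii) and (iv).

If (i) fails, then by Corollary~\ref{cor:KM} there are an effectively closed class $\C\ni z$ and a rational $r$ with $\varrho_2(\C|z)<r<1$. By Theorem~\ref{thm:gap}, both (iii) and (iv) fail for this $\C$ and $r$.
\end{proof}

\subsection{Persistence of low density}

A lower limit can in general be attained along a very sparse set of scales. At difference random reals this does not happen.

\begin{corollary}\label{cor:persist}
The following are equivalent for a \ML\ random real $z$.
\begin{enumerate}
\item[(i)] $z$ is difference random.
\item[(ii)] For every effectively closed class $\C\ni z$ and every $z$-computable function $f$ with $f(n)\ge n$ for all $n$,
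\[
\liminf_n\ \max_{n\le m\le f(n)}d_m(\C,z)=\varrho_2(\C|z).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): The left side is at least the right side. If it were larger, we could choose a rational $r$ strictly between them. Then $G_r(\C,z)$ would meet $[n,f(n)]$ for almost all $n$, so a finite variant of $f$ would bound its gaps. By Theorem~\ref{thm:gap}, $z$ would compute $\Halt$.

(ii) $\Rightarrow$ (i): Suppose that $z\ge_T\Halt$. By \cite[Theorem 3.2 and Remark 3.4]{BHMN}, there is an effectively closed class $\C\ni z$ with $\varrho_2(\C|z)=0$. The set $G_{1/2}(\C,z)$ is infinite and computable from $z\oplus\Halt\equiv_T z$. Let $f(n)$ be its least member that is at least $n$. Then the left side in (ii) is at least $1/2$.
\end{proof}

In particular, averaging over the scales does not raise the lower density at a difference random real.

\begin{corollary}
If $z$ is difference random and $\C\ni z$ is effectively closed, then
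\[
\liminf_N\frac1N\sum_{n<N}d_n(\C,z)=\varrho_2(\C|z).
\]
Hence $z$ is a density-one point iff these averages tend to $1$ for every such $\C$.
\end{corollary}

\begin{proof}
The left side is at least the right side. For the converse, fix $\varepsilon>0$ and apply Corollary~\ref{cor:persist} with $f(n)=n^2$. For infinitely many $n$, we have $d_m(\C,z)\le\varrho_2(\C|z)+\varepsilon$ for all $m\in[n,n^2]$. For such $n$, the average with $N=n^2$ is at most $\varrho_2(\C|z)+\varepsilon+1/n$. The last assertion now follows from Corollary~\ref{cor:KM}.
\end{proof}

\end{document}
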